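# Pure Nash Equilibria in Graphical Games of Odd Degree: Treewidth versus Pathwidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider graphical games in which each player has at most $\alpha$ strategies and depends on at most $\Delta$ other players. Lampis and Lu decide the existence of a pure Nash equilibrium with parameter dependence $\alpha^{\lfloor 2\Delta/3+1\rfloor\mathrm{tw}}$ for treewidth and $\alpha^{\lfloor\Delta/2+1\rfloor\mathrm{pw}}$ for pathwidth. They prove that the second bound is optimal for odd $\Delta$ under the pw-SETH, and ask whether treewidth is harder.

For every fixed $\alpha$, we lower the treewidth exponent to $\lfloor\Delta/2+1\rfloor+O(1/\Delta)$. For two strategies and all but finitely many $\Delta$, we lower it to $\lfloor\Delta/2+1\rfloor+\varepsilon$ for every $\varepsilon>0$, which matches their lower bound. For four strategies we give evidence that a term of order $1/\Delta$ is necessary: removing it would detect triangles in succinctly described graphs faster than rectangular matrix multiplication does.

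## 1 Introduction

A graphical game [9] records in a digraph which players influence which utilities. Deciding whether such a game has a pure Nash equilibrium (PNE) is NP-complete, but the problem becomes tractable when the digraph has small degree and small treewidth [7, 8]. We study the constant $c$ in running times of the form $\alpha^{c\cdot\mathrm{tw}}|\mathcal G|^{O(1)}$, and call it the *treewidth exponent*. Here $\alpha$ bounds the number of strategies, and $c$ may depend on $\alpha$ and on the maximum out-degree $\Delta$.

Lampis and Lu [11, Theorem 1] obtained the exponent $\lfloor2\Delta/3+1\rfloor$ for treewidth and $\lfloor\Delta/2+1\rfloor$ for pathwidth. For odd $\Delta=2k+1\ge3$, they also showed that any exponent below $k+1$ falsifies the pw-SETH, even for pathwidth [11, Theorem 2]. This hypothesis [10] says that 3-SAT has no algorithm with parameter dependence $(2-\varepsilon)^{\mathrm{pw}}$. They left the gap between the two parameters as their main open question.

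Recent bounds on matrix multiplication narrow the gap. Applied directly at the join nodes, they give the exponent $\Delta/2+1+\varepsilon$ (see Section 3.2). For even $\Delta$ this meets the pathwidth algorithm. For odd $\Delta$, it leaves the base of the exponential a factor $\sqrt\alpha$ above the lower bound, however large $\Delta$ is. This paper concerns that factor.

**Our results.** The main result shows that the factor tends to $1$ as the degree grows, and that for two strategies it eventually disappears.

**Theorem 1.** *There are absolute constants $k_0$ and $\kappa_0>0$ with the following property. Fix $\alpha\ge2$, an odd $\Delta=2k+1\ge3$, and $\varepsilon>0$. Given an $\alpha$-strategy game $\mathcal G$ of out-degree at most $\Delta$ and a tree decomposition of width $\mathrm{tw}$, the existence of a PNE can be decided deterministically in time*
$$\alpha^{(k+1+\phi+\varepsilon)\,\mathrm{tw}}\cdot|\mathcal G|^{O(1)},$$
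*where one may take*

1. *$\phi=0$, if $\alpha=2$ and either $k\le2$ or $k\ge k_0$;*
2. *$\phi=\dfrac{\alpha+2}{k\ln\alpha}$, if $k\ge\max\{k_0,\alpha+2\}$;*
3. *$\phi=O(\log\log k/\log k)$, with a constant independent of $\alpha$, if $k\ge k_0$;*
4. *$\phi=\frac12-\kappa_0$, for all $\alpha$ and $k$.*

**Corollary 2.** *Assume the pw-SETH. Let $\Delta$ be $3$, $5$, or a sufficiently large odd number. For two-strategy games, the infimum of the achievable exponents is $(\Delta+1)/2$ for both treewidth and pathwidth.*

We do not obtain $\phi=0$ for every $\alpha$, and our second result suggests that this is impossible. In the problem $\Delta$-*Succinct Triangle*, the input describes a tripartite graph with parts $\{0,1\}^w$, $\{0,1\}^{\Delta w}$, $\{0,1\}^w$. Its three adjacency relations are given by branching programs, and the question is whether the graph contains a triangle. Rectangular matrix multiplication [18] solves this problem, up to polynomial factors, in time
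$$2^{(\Delta+1+\frac1{4\Delta}+2\varepsilon)w}=4^{(k+1+\frac1{8\Delta}+\varepsilon)w}.$$
Recent preprints [16, 19] claim that these matrix multiplication bounds are optimal for arithmetic algorithms.

**Theorem 3.** *Fix an odd $\Delta\ge3$. If the existence of a PNE in four-strategy games of out-degree at most $\Delta$ can be decided in time $4^{c\cdot\mathrm{tw}}|\mathcal G|^{O(1)}$, then $\Delta$-Succinct Triangle can be solved in time $4^{cw}$ times a polynomial.*

Thus, for $\alpha=4$, we achieve $\phi=O(1/\Delta)$, while $\phi<1/(8\Delta)$ would make this triangle problem easier than matrix multiplication. This is a barrier, not a consequence of the pw-SETH.

**Techniques.** At a join node, the out-neighbors of a player fall into three groups of sizes $a,b,c$. Her stability condition is then an arbitrary tensor of format $\alpha^a\times\alpha^b\times\alpha^c$, and its asymptotic rank governs the cost of the join.

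We bound this rank by writing tensor powers as sums and evaluating different summands by different matrix products. For large $k$, these bounds show that every split except $(1,k,k)$ costs no more than the pathwidth algorithm. A laser-method argument handles the remaining split. When $\alpha=2$, that split is a matrix pencil and costs nothing extra.

**Other related work.** Brand, Curticapean, Li and Pratt [3] used asymptotic rank to evaluate general join operations. The reduction of an arbitrary tensor to a matrix product is due to Strassen [17], and Alman and Li [1] improved the resulting bound by lower-order terms.

We use two results from the recent work on $\omega\le9/4$ by OpenAI [14] and its rectangular extension by Uznański [18]; see also [2, 12]. Both are stated in Section 2.

Signed sums of tensor networks, each evaluated in its own way, appear in the recently announced refutations of the ETH [4, 15]; see also [13]. Our decompositions follow the same principle. We prove the identities we need and claim no priority for them.

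**Paper organization.** Section 2 collects definitions and cited results. Section 3 proves the tensor bounds and derives Theorem 1. Section 4 proves Theorem 3, and Section 5 lists what remains open.

## 2 Preliminaries

A graphical game consists of a digraph and a payoff table for each vertex $v$. The table depends on the strategies of $v$ and her out-neighbors. A PNE is a joint strategy in which every player plays a best response. Widths refer to the underlying undirected graph. We write $\log$ for $\log_2$.

**Tensors.** A tensor is a trilinear form over $\mathbb C$ with legs $X,Y,Z$. It has *size* $(a,b,c)$ if its legs have dimensions at most $2^a,2^b,2^c$. Its asymptotic rank is $\widetilde R(T)=\lim_N\operatorname{rank}(T^{\otimes N})^{1/N}$, which is at most its border rank.

A *spectral point* is a map $\lambda$ from tensors to $\mathbb R_{\ge0}$ that is additive under direct sums, multiplicative under Kronecker products, monotone under restriction, and equal to $1$ on rank-one tensors. Such a map is subadditive under ordinary sums, monotone under degeneration, and bounded by the rank. Strassen [17] proved that
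$$\widetilde R(T)=\max_\lambda\lambda(T).$$

Let $E_{XY}(n)=z\sum_{i=1}^nx_iy_i$, and define $E_{XZ}(n)$ and $E_{YZ}(n)$ likewise. For each $\lambda$ there are $p,q,r\in[0,1]$ with
$$\lambda(E_{XY}(n))=n^p,\qquad\lambda(E_{XZ}(n))=n^q,\qquad\lambda(E_{YZ}(n))=n^r.$$

**Theorem 4** ([18, Proposition 5.2 and the proof of Theorem 1.1]). *For every spectral point and all $a,b,c\ge0$,*
$$ab\,p+ac\,q+bc\,r\le(a+b+c)^2/4.$$

**Theorem 5** ([14, Proposition 3.1]; see [12, Theorem 2.1]). *Let $S$ be a sum of $m$ tensors, each isomorphic to $S_0$, whose $Y$-variables are pairwise disjoint and whose $Z$-variables are pairwise disjoint. Then $\lambda(S)\ge m^r\lambda(S_0)$.*

Put $\beta=\sqrt{1-q}$ and $\gamma=\sqrt{1-r}$. With $c=a+b$, Theorem 4 reads $abp\le(a+b)(a\beta^2+b\gamma^2)$. For $a>\gamma$ and $b>\beta$, this gives $p\le(a+b)^2$. Hence
$$\sqrt p\le\beta+\gamma.\tag{1}$$

**Networks.** A *network* consists of arrays, called nodes, joined by summed indices, called wires. Each open wire ends at one of three sites $X,Y,Z$, so the network defines a tensor.

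Place each node at a site. Let $n_{XY}$ be the product of the dimensions of the wires running between $X$ and $Y$, and define $n_{XZ},n_{YZ}$ likewise. The nodes at one site act as a linear map on one leg. The tensor is therefore a restriction of $E_{XY}(n_{XY})\otimes E_{XZ}(n_{XZ})\otimes E_{YZ}(n_{YZ})$, and its $\lambda$-value is at most
$$n_{XY}^p\,n_{XZ}^q\,n_{YZ}^r.$$
We call this the *cost* of the placement. For example, routing a wire from $Y$ to $Z$ through $X$ shows that $r\le p+q$.

Let $T$ have size $(a,b,c)$ and put $A=a+b+c$. Placing $T$ at each site in turn shows that $\log\lambda(T)$ is at most each of
$$S_X=bp+cq,\qquad S_Y=ap+cr,\qquad S_Z=aq+br.$$
By Theorem 4,
$$aS_X+bS_Y+cS_Z\le A^2/2,\qquad\text{and hence}\qquad\log\widetilde R(T)\le A/2.\tag{2}$$

## 3 On the asymptotic rank of join operations

### 3.1 Upper bounds

In the application we have $a+b+c=2k+1$, in units of $\log\alpha$. The bound (2) gives $k+\frac12$, and the target is $k$. We treat four ranges:

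- No leg is close to the sum of the other two (Lemma 6).
- One leg is much shorter than the others (Lemma 7).
- The two short legs are comparable, and the long leg is close to their sum (Lemma 8).
- The split is $(1,k,k)$ (Lemma 9).

In each proof we fix a spectral point $\lambda$, assume $T\ne0$, and write $\ell=\log\lambda(T)$. We pad legs with zero slices when convenient. Throughout this subsection, $a,b,c>0$.

The first bound uses two copies of the tensor and reconnects a wire of one copy with a wire of the other. The reconnected network is cheap in one placement. Its difference from the original network is cheap in another.

**Lemma 6.** *For every $\tau\in(0,1)$ there is $\kappa>0$ such that the following holds. If $T$ has size $(a,b,c)$, $A=a+b+c$, and $\max\{a,b,c\}\le(1-\tau)A/2$, then $\log\widetilde R(T)\le(\frac12-\kappa)A$.*

*Proof.* Each of $a,b,c$ is at least $\tau A$. Fix an integer $n\ge2$ such that
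$$\theta:=2^{-\tau^2/4}+n^{-\tau^2/4}<1.$$
Let $\kappa\le\tau^5/3$ be a positive constant, to be chosen below, and suppose that $\ell>(\frac12-\kappa)A$. Then $S_X,S_Y,S_Z$ all exceed this value, so (2) gives
$$|S_X-A/2|,\ |S_Y-A/2|,\ |S_Z-A/2|\le\kappa A/\tau.\tag{3}$$

We have $2abp=aS_X+bS_Y-cS_Z$, and symmetric formulas hold for $q$ and $r$. Thus $p,q,r$ are within $\kappa/(2\tau^3)\le\tau^2/6$ of
$$p_0=\frac{A(a+b-c)}{4ab},\qquad q_0=\frac{A(a+c-b)}{4ac},\qquad r_0=\frac{A(b+c-a)}{4bc}.$$
Here $q_0\ge\tau$, and
$$p_0+r_0-q_0=\frac{A(a+b-c)(b+c-a)}{4abc}\ge\tau^2.$$
Consequently both $q$ and $\delta:=p+r-q$ are at least $\tau^2/2$.

Take two copies $U_1,U_2$ of $T^{\otimes N}$, and let $d=\lfloor\tau AN/\log n\rfloor$. After padding by a factor of at most two, split the $Z$-leg of $U_1$ into $d$ wires of dimension $n$ and one remaining wire. Do the same with the $X$-leg of $U_2$. Match the two families of $d$ wires in pairs.

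Consider one pair. Let $u,v$ be its indices at $U_1,U_2$, and let $\zeta,\xi$ be its indices at $Z,X$. Write
$$[u=\zeta][v=\xi]=M+M',\qquad\text{where }M'=[u=v][\zeta=\xi].$$
As a matrix with rows $(u,\xi)$ and columns $(\zeta,v)$, the array $M$ is the identity minus the flip. Its rank is $\binom n2\le n^2/2$.

Expand all $d$ pairs, and consider a term with $j$ factors $M'$. We compare two placements.

- Put $U_1$ at $X$ and $U_2$ at $Z$. An original pair uses two $XZ$-wires of dimension $n$, and so does $M'$. A rank factorization of $M$ uses one $XZ$-wire of dimension at most $n^2/2$. The cost is $O(2^{N(S_X+S_Z)}\,2^{-q(d-j)})$.
- Put $U_1$, $U_2$ and all factors $M$ at $Y$. An original pair costs $n^{p+r}$, and so does $M$. A factor $M'$ costs $n^q$. The cost is $O(2^{2NS_Y}n^{-\delta j})$.

Bound each term by the geometric mean of its two costs, and sum over the terms:
$$\lambda(T)^{2N}\le O(1)\cdot2^{N(S_Y+(S_X+S_Z)/2)}\big(2^{-q/2}+n^{-\delta/2}\big)^d.$$
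The last bracket is at most $\theta$. Letting $N\to\infty$ and using (3), we obtain
$$\frac\ell A\le\frac12+\frac\kappa\tau-\frac{\tau\log(1/\theta)}{2\log n}.$$
Since $n$ and $\theta$ depend only on $\tau$, this contradicts $\ell>(\frac12-\kappa)A$ when $\kappa$ is small enough. ∎

When one leg is short, we add an auxiliary wire between the two long legs and let it carry most of the short leg's index. The auxiliary wire cancels at the end because $\lambda$ is multiplicative.

**Lemma 7.** *Let $m\ge1$ be an integer, $\eta=\log(12m)/m$, and $K=2^{m+2}$. If $T$ has size $(a,b,c)$ with $c\ge b\ge(K+K^2/\eta)a$, then*
$$\log\widetilde R(T)\le\max\{c,\ b+4\eta a\}.$$

*Proof.* Consider an array $M=(M_{u\xi})$ of linear maps on a space of dimension $D$. Let $D\mu_1(M)$ be the least inner dimension of a factorization $M_{u\xi}=A_uB_\xi$. Define $\mu_2(M)$ in the same way for factorizations $M_{u\xi}=B_\xi A_u$.

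Both quantities are subadditive, and submultiplicative under Kronecker products. Neither increases when all maps are tensored with an identity. Transposing all maps interchanges the two.

Let $n=2^m$, and let $I_{u\xi}=[u=\xi]\,\mathrm{id}$ for $u,\xi\in[n]$. We claim that for each integer $j\in[-m,m]$ there is a decomposition, on a suitable space, with
$$I=P_j+Q_j,\qquad\mu_1(P_j)\le2^{1+j},\qquad\mu_2(Q_j)\le2^{1-j}.\tag{4}$$

Since $\mu_1(I),\mu_2(I)\le n$, we may take $(P_m,Q_m)=(I,0)$ and $(P_{-m},Q_{-m})=(0,I)$. For $0\le j<m$, use the forms of degree $w=2^{m-j}$ in variables $t_1,\dots,t_n$, together with the identity
$$I_{u\xi}=\partial_u\circ t_\xi-t_\xi\circ\partial_u.$$
The first term factors through degree $w+1$, so it has $\mu_1\le\frac{n+w}{w+1}\le2^{1+j}$. The second factors through degree $w-1$, so it has $\mu_2\le\frac w{n+w-1}\le2^{-j}$. For $-m<j<0$, take $P_j=Q_{-j}^{\mathsf T}$ and $Q_j=P_{-j}^{\mathsf T}$. This proves (4).

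Each of these spaces has dimension at most $4^n$. Let all the decompositions act on their tensor product, which has dimension at most $2^{Km}$. Then $I$ is the sum of the $2m$ arrays
$$L_j=P_j-P_{j-1}=Q_{j-1}-Q_j\qquad(-m<j\le m).$$
The two expressions give $\mu_1(L_j)\le6\cdot2^j$ and $\mu_2(L_j)\le6\cdot2^{-j}$.

Expand $I^{\otimes d}$ into products $L_{j_1}\otimes\dots\otimes L_{j_d}$. Let $M$ be the sum of those with $\sum_ij_i\le-2\eta md$, and let $M'$ be the sum of the others. Since $12m=2^{\eta m}$, we get
$$I^{\otimes d}=M+M',\qquad\mu_1(M)\le2^{-\eta md},\qquad\mu_2(M')\le2^{3\eta md},$$
on a space of dimension $D\le2^{Kmd}$.

Let $U=T^{\otimes N}$ and $d=\lceil aN/m\rceil$. In $U\otimes E_{YZ}(D)$, the $X$-leg of $U$ and the auxiliary wire together form the array $I^{\otimes d}$. Here $u$ is the index at $U$ and $\xi$ is the index at $X$. The rows of each map belong to $Y$ and its columns to $Z$. Substitute $M+M'$.

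- For $M_{u\xi}=A_uB_\xi$, put $U$ and $A$ at $Y$, and $B$ at $X$. The cost is at most $(D\mu_1(M))^pD^q\,2^{cNr}$.
- For $M'_{u\xi}=B'_\xi A'_u$, put $U$ and $A'$ at $Z$, and $B'$ at $X$. The cost is at most $D^p(D\mu_2(M'))^q\,2^{bNr}$.

The sum of these costs bounds $\lambda(T)^ND^r$. Since $p+q-r\ge0$, letting $N\to\infty$ gives
$$\ell\le Ka(p+q-r)+\max\{cr-\eta ap,\ br+3\eta aq\}.\tag{5}$$

By (1) we have $\beta^2\ge p-2\gamma\sqrt p$. Hence $p+q-r=p-\beta^2+\gamma^2\le2\gamma\sqrt p+\gamma^2$. By the AM–GM inequality and the hypothesis on $b$,
$$Ka(p+q-r)\le\eta ap+(K+K^2/\eta)a\gamma^2\le\eta ap+b(1-r).$$
The two alternatives in (5) are therefore at most $cr+b(1-r)\le c$ and $b+4\eta a$, respectively. ∎

If $a$ and $b$ are comparable, routing the auxiliary wire through $X$ is too expensive. We instead let $X$ act on it only by polynomial multiplication, whose rank equals its output dimension. The splitting of monomials by degree is the idea of the Croot–Lev–Pach lemma [6].

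**Lemma 8.** *For every $K\ge1$ there is $\tau>0$ such that the following holds. If $T$ has size $(a,b,c)$ with $a\le b\le Ka$ and $a+b-c\le\tau a$, then $\log\widetilde R(T)\le c$.*

*Proof.* Choose $\theta\in(0,1)$ so small that $h=(1+\theta)\log(1+\theta)-\theta\log\theta$ satisfies
$$2h<1,\qquad(1-\sqrt{2h})^2\Big(1+\frac3{4K}\Big)\ge1.\tag{6}$$
Set $\tau=\theta/8$ and $t=a+b-c$. Note that $c\ge b+\frac34a\ge\frac74a$.

Let $d$ be the least integer with $\binom{2d}d\ge2^{aN}$, so $d=aN/2+O(\log N)$. Let $\mathcal P_i$ be the space of forms of degree $i$ in $d+1$ variables. Its dimension is $s_i=\binom{d+i}d$. By evaluation and interpolation, the multiplication tensor $C_{i,i'}$ of $\mathcal P_i\times\mathcal P_{i'}\to\mathcal P_{i+i'}$ has rank at most $s_{i+i'}$.

Put $j=\lfloor\theta d\rfloor$. Every form $F$ of degree $d$ can be written as
$$F(\xi)=\sum_{|\nu|\le j}\xi^\nu A_\nu(\chi)+\sum_{|\nu|<d-j}\xi^\nu B_\nu(\xi+\chi),$$
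with $A_\nu,B_\nu$ homogeneous of degree $d-|\nu|$. To see this, expand $F(\zeta-\chi)$ into monomials, where $\zeta=\xi+\chi$. In those of $\zeta$-degree at most $j$, substitute $\zeta=\xi+\chi$. The others have $\chi$-degree less than $d-j$, and in them we substitute $\chi=\zeta-\xi$.

For $f\in\mathcal P_d$ and $g\in\mathcal P_{2d}$, read $\xi$ as differentiation of $f$ and $\chi$ as differentiation of $g$. The Leibniz rule gives
$$(F(\partial)f)\,g=\sum_{|\nu|\le j}(\partial^\nu f)\,(A_\nu(\partial)g)+\sum_{|\nu|<d-j}B_\nu(\partial)\big((\partial^\nu f)\,g\big).\tag{7}$$

Let $U=T^{\otimes N}$, and regard its $X$-input as a form $f\in\mathcal P_d$. Each coordinate of $f$ equals $F(\partial)f$ for some $F$. Regard $E_{YZ}(s_{2d})$ as the pairing between a form $g\in\mathcal P_{2d}$ at $Y$ and a functional on $\mathcal P_{2d}$ at $Z$. Apply (7) to every coordinate in $U\otimes E_{YZ}(s_{2d})$, and group each of the two sums by $i=|\nu|$.

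- In the first sum, put $U$ and the operators $A_\nu$ at $Y$, and let $\nu$ be a wire between $X$ and $Y$. The group is a restriction of $C_{d-i,d+i}\otimes E_{XY}(s_i)\otimes E_{YZ}(\lfloor2^{cN}\rfloor)$. Its value is at most $s_{2d}\,s_j^p\,2^{cNr}$.
- In the second sum, put $U$ and the transposes of the operators $B_\nu$ at $Z$, and let $\nu$ be a wire between $X$ and $Z$. The group is a restriction of $C_{d-i,2d}\otimes E_{XZ}(s_i)\otimes E_{YZ}(\lfloor2^{bN}\rfloor)$. Its value is at most $s_{3d-i}\,s_i\,2^{bNr}$.

The ratio $s_l/s_{l-1}=1+d/l$ is at least $2$ for $l\le d$ and at most $3/2$ for $l\ge2d$. Hence $s_{3d-i}s_i\le s_{2d}s_d(3/4)^j$ for $i<d-j$. There are $d+1$ groups, so
$$\lambda(T)^Ns_{2d}^r\le(d+1)\,s_{2d}\max\big\{s_j^p\,2^{cNr},\ s_d(3/4)^j\,2^{bNr}\big\}.$$
Now use $s_{2d}\le2^{3d}$, $s_d\le2^{2d}$, $s_j\le2^{hd}$ and $\log\frac43>\frac25$. Letting $N\to\infty$ yields
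$$\ell\le\tfrac32a\gamma^2+\max\big\{cr+\tfrac12hap,\ \ a+br-\tfrac15\theta a\big\}.\tag{8}$$

We distinguish three cases.

- If $b\gamma^2\ge t$, then $\ell\le S_Z\le a+b-b\gamma^2\le c$.
- If $\gamma^2\le2hp$, then (1) gives $\beta^2\ge(1-\sqrt{2h})^2p$. Since $c\ge(1+\frac3{4K})b$, condition (6) gives $\ell\le S_X=c+bp-c\beta^2\le c$.
- Otherwise we use (8). Its first alternative is at most $c-\frac14a\gamma^2+\frac12hap\le c$. Its second is at most $c+t+\frac12b\gamma^2-\frac15\theta a\le c+\frac32t-\frac15\theta a\le c$. ∎

It remains to treat the split $(1,k,k)$. We place the tensor in a corner of a larger identity matrix, by a degeneration of the kind used in [1, 5]. We then extract it with the laser method [5]. Using the corner in a fraction $\theta$ of the positions loses only $O(\theta^2)$ entropy.

**Lemma 9.** *Let $T$ have format $\alpha\times\alpha^k\times\alpha^k$, where $\alpha\ge2$.*

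1. *If $\alpha=2$, then $\widetilde R(T)\le2^k$.*
2. *If $k\ge\alpha+2$, then $\widetilde R(T)\le e^{(\alpha+2)/k}\alpha^k$.*

*Proof.* Put $n=\alpha^k$, and write $T=\sum_{i=1}^\alpha x_i\,y^{\mathsf T}A_iz$.

For the first part, the pairs $(A_1,A_2)$ with $A_1$ invertible and $A_1^{-1}A_2$ diagonalizable are dense. They give tensors of rank at most $n$, so $T$ has border rank at most $n$.

For the second part, put $m=\alpha+2$ and $\Sigma=\{0,1,\dots,\alpha,*\}$. Let $y_i,z_i$, for $i\in\Sigma$, be vectors of $n$ variables each. Define
$$W=x_0\sum_{i\in\Sigma}y_i\cdot z_i+\sum_{i=1}^\alpha x_i\,y_0^{\mathsf T}A_iz_*.$$
Expanding shows that the following expression equals $\epsilon^2W+O(\epsilon^3)$:
$$\begin{aligned}&\sum_{i=1}^\alpha(x_0+\epsilon^2x_i)\,(A_i^{\mathsf T}y_0+\epsilon y_i)\cdot(z_*+\epsilon z_i)\\&\quad-x_0\,y_0\cdot\Big(\sum_{i=1}^\alpha A_i(z_*+\epsilon z_i)-\epsilon^2z_0\Big)-x_0\Big(\epsilon\sum_{i=1}^\alpha y_i-\epsilon^2y_*\Big)\cdot z_*.\end{aligned}$$
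It is a sum of $m$ restrictions of $E_{YZ}(n)$. Therefore $\lambda(W)\le mn^r$.

Let $\theta=2/k\le2/m$, and let $N$ be a multiple of $mk$. The $Y$- and $Z$-variables of $W^{\otimes N}$ fall into blocks indexed by words in $\Sigma^N$. The $X$-variables fall into blocks indexed by the set $J$ of positions that do not use $x_0$.

Keep the $Y$-words in which $0$ has frequency $\frac1m+\frac\theta2$, the letter $*$ has frequency $\frac1m-\frac\theta2$, and every other letter has frequency $\frac1m$. Keep the $Z$-words with the frequencies of $0$ and $*$ interchanged. Let $V$ be the number of words kept on each side. Relative entropy is at most $\chi^2$-divergence, so
$$\ln V\ge N(\ln m-m\theta^2/2)-o(N).$$

A triple of blocks is nonzero exactly when its $Z$-word arises from its $Y$-word by changing zeros at the positions of $J$ into $*$. In that case $|J|=\theta N$, and the triple is isomorphic to
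$$S_0=T^{\otimes\theta N}\otimes E_{YZ}(n^{(1-\theta)N}).$$
These triples are the edges of a regular bipartite graph on the words. Call its degree $g$. Edges that share a vertex have distinct labels $J$.

Keep each $X$-block independently with probability $1/(4g)$. A given edge survives, while all adjacent edges disappear, with probability at least $1/(8g)$. Some outcome therefore has at least $V/8$ isolated edges. Discard all words outside these edges and apply Theorem 5:
$$(mn^r)^N\ge(V/8)^r\,\lambda(T)^{\theta N}\,n^{r(1-\theta)N}.$$
Letting $N\to\infty$ gives
$$\ln\lambda(T)\le r\ln n+(1-r)\frac{\ln m}\theta+\frac{m\theta}2.$$
Since $m\le\alpha^2$, we have $(\ln m)/\theta\le\ln n$. Hence $\ln\lambda(T)\le\ln n+m/k$. ∎

### 3.2 Algorithmic implications

Let $k=\lfloor\Delta/2\rfloor$. Call a triple $(a,b,c)$ of nonnegative integers *admissible* if $a,b,c\le k$ and $a+b+c\le\Delta$.

As in the pathwidth algorithm of [11], each player remembers only a minority of her out-neighbors. We do this on every edge of the tree and combine the tables algebraically, as in [3].

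**Proposition 10.** *Fix $\alpha,\Delta\ge2$ and $\sigma\ge k$. Suppose that every tensor of format $\alpha^a\times\alpha^b\times\alpha^c$, with $(a,b,c)$ admissible, has asymptotic rank at most $\alpha^\sigma$. Then, for every $\varepsilon>0$, the existence of a PNE can be decided in time $\alpha^{(\sigma+1+\varepsilon)\mathrm{tw}}|\mathcal G|^{O(1)}$.*

*Proof.* Identify each strategy set with a subset of $[\alpha]$. By duplicating bags, make the decomposition tree subcubic. In doing so, give each arc $(v,u)$ its own *arc leaf* with bag $\{u,v\}$, attached to a bag containing both players. Root the tree at an additional empty leaf.

Let $\mathcal T_v$ be the subtree of bags containing $v$. Choose a *center* $c_v\in\mathcal T_v$, not an arc leaf, such that every component of $\mathcal T_v-c_v$ contains the leaves of at most $k$ arcs out of $v$. To find it, start at any node that is not an arc leaf and repeatedly step into a component with more than $k$ such leaves. The walk never turns back, because $2(k+1)>\Delta$. It never enters an arc leaf, because $k\ge1$.

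Player $v$ owns the following variables, all with values in $[\alpha]$:

- a variable $s_{v,e}$ for each edge $e$ of $\mathcal T_v$;
- a variable $s_{v,u,e}$ for each arc $(v,u)$ and each edge $e$ on the path from its leaf to $c_v$.

At the leaf of $(v,u)$, with incident edge $e$, require $s_{v,u,e}=s_{u,e}$. At every other node, and for each $v$ in its bag, require a value $s\in[\alpha]$ such that:

1. all incident variables $s_{v,e}$ equal $s$;
2. for each out-neighbor $u$, the incident variables $s_{v,u,e}$ agree;
3. if the node is $c_v$, these values are valid strategies of the out-neighbors, and $s$ is a best response of $v$ to them.

The equalities propagate every strategy to all its copies. Hence the requirements are satisfiable exactly when a PNE exists.

At a node that is not an arc leaf, associate with $v$ the tensor that counts the valid values $s$. Its three legs are indexed by her variables on the three incident edges, and a leg with no variables has dimension one.

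This tensor is a sum of $\alpha$ tensors, one for each $s$. After deleting zero slices, each has format $\alpha^a\times\alpha^b\times\alpha^c$ or smaller, where $a,b,c$ count the paths of $v$ on the three edges. Each count is at most $k$. Their sum is at most $\Delta$ at the center and at most $2k$ elsewhere. So the triple is admissible. The tensor of $v$ therefore has asymptotic rank at most $\alpha^{\sigma+1}$, and its legs have dimension at most $\alpha^{k+1}$.

For each tree edge, compute the 0/1 table of the assignments to its variables that extend to the subtree below it. Arc leaves take constant time. At any other node, apply the bilinear map given by the Kronecker product of the players' tensors to the children's tables, using the scalar $1$ for a missing child. Then replace the positive entries by $1$.

For fixed $\alpha$ and $\Delta$, only finitely many tensors $S$ can occur for a single player. Choose $N$ such that $\operatorname{rank}(S^{\otimes N})\le\alpha^{(\sigma+1+\varepsilon)N}$ for all of them, and fix such decompositions. By the Nullstellensatz, their coefficients can be taken in one number field.

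At a node, group equal factors into blocks of $N$, and use trivial decompositions for the boundedly many factors left over. The product of these decompositions has $O(\alpha^{(\sigma+1+\varepsilon)\mathrm{tw}})$ terms. Its three linear maps are Kronecker products of constant-size matrices, which we apply one factor at a time (Yates's algorithm). All intermediate vectors obey the same size bound, and all numbers have $O(\mathrm{tw}+1)$ bits. This gives the claimed running time. ∎

By (2), one may always take $\sigma=\Delta/2$. This is the direct bound mentioned in the introduction. We now improve it for odd $\Delta$.

*Proof of Theorem 1.* The hypotheses and conclusions of (2) and Lemmas 6–8 are homogeneous in $(a,b,c)$. We may therefore measure sizes and logarithms of ranks in units of $\log\alpha$.

Let $a\le b\le c$ be admissible. If $a+b+c\le2k$, then (2) gives the bound $k$. So assume that $A=a+b+c=2k+1$. Then $a\ge1$ and $c<a+b$.

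We first show that for all sufficiently large $k$, every such triple with $a\ge2$ has the bound $k$. Fix $m$ in Lemma 7 with $\eta\le1/16$, and put $K_1=K+K^2/\eta$. Let $\tau$ be the constant that Lemma 8 gives for $K_1$.

- If $b\ge K_1a$, Lemma 7 gives $\max\{c,b+a/4\}$. This is at most $k$, since $k\ge b+(a-1)/2$ and $a\ge2$.
- If $b<K_1a$ and $a+b-c\le\tau a$, Lemma 8 gives $c\le k$.
- Otherwise $A\le2(K_1+1)a$, so $A-2c>\tau'A$ for $\tau'=\tau/(2K_1+2)$. Lemma 6 gives $k+\frac12-\kappa A$ for an absolute constant $\kappa>0$. This is at most $k$ when $k$ is large.

None of these constants depends on $\alpha$.

The only triple with $a=1$ is $(1,k,k)$. For $k\le2$, it is the only admissible triple of sum $2k+1$, up to order. Items 1 and 2 now follow from Lemma 9 and Proposition 10.

For item 3, apply Lemma 7 to $(1,k,k)$ with $m=\lfloor\frac13\log k\rfloor$. Then $K+K^2/\eta=O(k^{2/3}\log k)$, which is at most $k$ for large $k$. The resulting bound is $k+4\eta=k+O(\log\log k/\log k)$.

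For large $k$, item 4 follows from item 3. For each of the finitely many remaining $k$, Lemma 6 with $\tau=1/(2k+1)$ gives a bound below $k+\frac12$ that is independent of $\alpha$. ∎

## 4 Algorithmic lower bounds

We now show how the split $(1,k,k)$ encodes a rectangular Boolean matrix product. The game has $w$ hub players and three branches, one for each adjacency relation. Each branch holds its own copy of the two vertices it examines, and the hubs compare the copies.

A hub cannot simply reject an inconsistency, because she always has some best response. We let her enforce an inequality instead. A global checksum then turns all the inequalities into equalities.

*Proof of Theorem 3.* Write $\Delta=2k+1$, and let $L\ge w$ be the input length. The strategy of a four-strategy player encodes two bits. A *free* player has constant payoff and no out-neighbors.

**Tests.** We use the matching-pennies gadget of [11] to enforce any condition on at most three players. A new player watches them, and her unique best response is $1$ if the condition holds and $0$ otherwise. Two more players watch her and each other. They play matching pennies if she plays $0$, and are indifferent otherwise. The out-degrees are at most $3$.

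A condition on $O(\log L)$ players is a conjunction of polynomially many clauses. Using fresh free players, each clause becomes a chain of three-player conditions. If the original players share a bag, the gadget for each clause fits in its own attached bag of size $O(\log L)$. We call all these gadgets *tests*.

**Branches.** A *row* consists of $w$ groups. Each group has a leader $g_0$ and $k$ free followers $g_1,\dots,g_k$. We copy a group to the group $g'_0,\dots,g'_k$ of the next row as in [11]. The leader $g_0$ watches the other $2k+1$ players of the two groups. Her unique best response is the strategy of $g'_0$ if corresponding followers agree, and a different strategy otherwise. A test requires $g_0=g'_0$. The leaders of the last row are free.

To run a branching program on the contents of a row, list its nodes in topological order and use one row per node. Store the current node in $O(\log L)$ fresh free players at each step. At step $t$, a test reads the bit queried by node $t$ from row $t$. It requires the state to advance if the current node is $t$, and to stay unchanged otherwise. Further tests fix the initial state and require acceptance.

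To decompose a branch, keep one leader of each group in the bag, together with the two current states. Advance one group at a time: add the next group, then remove the old leader and the new followers. For fixed $\Delta$, the width is $w+O(\log L)$.

**Hubs.** Write a candidate triangle as $(i,j,l)$, with $i,l\in\{0,1\}^w$. Split $j$ into $w$ blocks $(x_s,j_s)$, where $x_s\in\{0,1,2,3\}$ and $j_s$ is an integer with $2k-1$ bits. Hub $s$ plays $x_s$.

Create three branches $A,B,C$. In the first row of each branch, a test makes the leader of group $s$ agree with hub $s$. The followers of that group hold the following values:

- in $A$, one follower holds $(i^A_s,l^A_s)$, and the others are unused;
- in $B$, the $k$ followers hold $(i^B_s,j^B_s)$;
- in $C$, the $k$ followers hold $(j^C_s,l^C_s)$.

Each branch runs the program of the corresponding adjacency relation on its own copies. Hub $s$ watches these $2k+1$ followers. Define
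$$e^A_s=i^A_s+2l^A_s,\qquad e^B_s=-i^B_s+4j^B_s,\qquad e^C_s=-2l^C_s-4j^C_s.$$
Their sum is
$$e_s=(i^A_s-i^B_s)+2(l^A_s-l^C_s)+4(j^B_s-j^C_s),$$
which vanishes exactly when the copies agree. Hub $s$ receives payoff $1$ if $(-1)^{x_s}e_s\ge0$, and $0$ otherwise. She can always obtain payoff $1$, so she is stable exactly when this inequality holds.

**Checksum.** The total $E^A=\sum_s(-1)^{x_s}e^A_s$ has absolute value $O(w)$. It is computed by a polynomial-size branching program from the contents of branch $A$. The same holds for the analogous totals $E^B$ and $E^C$.

Enumerate the polynomially many triples of possible totals with $E^A+E^B+E^C=0$. For each triple, build a game in which each branch also verifies its prescribed total.

In a PNE of one of these games, the nonnegative numbers $(-1)^{x_s}e_s$ sum to zero. All copies therefore agree, and they describe a triangle. Conversely, a triangle gives a PNE of the game built for its totals.

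Finally, take a central bag containing the hubs. Start the decomposition of each branch there, treating the hubs as the leaders of a preceding row. Each game has polynomial size, out-degree at most $\Delta$, and a tree decomposition of width $w+O(\log L)$. Running the assumed algorithm on all of them takes time $4^{cw}L^{O(1)}$. ∎

## 5 Conclusion

For every fixed number of strategies, the treewidth exponent is within $O(1/\Delta)$ of $\lfloor\Delta/2+1\rfloor$. For two strategies and large odd degree, treewidth and pathwidth have the same optimal exponent under the pw-SETH. For four strategies and large odd degree, the gap is $\Theta(1/\Delta)$, unless succinct triangle detection is faster than the known bounds for matrix multiplication.

Several questions remain. Our constant $k_0$ is large, so finitely many odd degrees $\Delta\ge7$ are unresolved for two strategies. For three strategies, we do not know whether $\phi=0$ is attainable. Unlike the algorithms of [11], ours treat $\alpha$ and $\Delta$ as constants, and the hidden factors are impractical. It would also be interesting to base the separation suggested by Theorem 3 on a more established hypothesis.

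## References

1. J. Alman and B. Li. Asymptotic rank speedup theorems, revisited. CCC 2026. arXiv:2605.21738.
2. A. Amanov, M. van den Berg and J. Zuiddam. Multiplying matrices via polynomials: exposition and barriers. arXiv:2610.30054.
3. C. Brand, R. Curticapean, B. Li and K. Pratt. Faster convolutions: Yates and Strassen revisited. arXiv:2505.22410.
4. Claude (Anthropic). A $2^{o(n)}$ time algorithm for 3-SAT. Preprint, October 2026.
5. D. Coppersmith and S. Winograd. Matrix multiplication via arithmetic progressions. *J. Symbolic Comput.* 9, 1990.
6. E. Croot, V. Lev and P. Pach. Progression-free sets in $\mathbb Z_4^n$ are exponentially small. *Ann. of Math.* 185, 2017.
7. C. Daskalakis and C. Papadimitriou. Computing pure Nash equilibria in graphical games via Markov random fields. EC 2006.
8. G. Gottlob, G. Greco and F. Scarcello. Pure Nash equilibria: hard and easy games. *J. Artif. Intell. Res.* 24, 2005.
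9. M. Kearns, M. Littman and S. Singh. Graphical models for game theory. UAI 2001.
10. M. Lampis. The primal pathwidth SETH. SODA 2025.
11. M. Lampis and Y. Lu. Pure Nash equilibria in graphical games of bounded width revisited. ESA 2026. arXiv:2607.07627.
12. B. Li. Semidirect sums of tensors and the matrix multiplication exponent. arXiv:2611.04175.
13. R. Majdoddin. Lowered crossover points of Anthropic's subexponential 3-SAT algorithm. arXiv:2610.41622.
14. OpenAI. An upper bound of 9/4 for the matrix multiplication exponent. Preprint, October 2026.
15. OpenAI. The exponential time hypothesis is false. Preprint, October 2026.
16. OpenAI. The matrix multiplication exponent is nine fourths. Preprint, November 2026.
17. V. Strassen. The asymptotic spectrum of tensors. *J. Reine Angew. Math.* 384, 1988.
18. P. Uznański. Rectangular matrix multiplication from polynomial products. arXiv:2610.10494.
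19. V. Vassilevska Williams. The exponents for rectangular matrix multiplication are also tight. Preprint, 2026.
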